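\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\too}{\longrightarrow}

\numberwithin{equation}{section}

\begin{document}

\title[Kempf filtrations for big line bundles]{Kempf and Harder-Narasimhan filtrations for big line bundles}
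\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez, Sols and Zamora proved that the Kempf filtration of a torsion free sheaf, twisted by a high power of an ample line bundle, is its Harder-Narasimhan filtration. We extend their theorem to every big line bundle $L$, the largest class for which the question makes sense. The Kempf filtration subdivides the Harder-Narasimhan filtration for the movable class $\langle L^{n-1}\rangle$, and its weights recover the slopes. For nef $L$ we determine exactly how many coefficients of the Hilbert polynomial it respects. If the section ring of $L$ is finitely generated, it is eventually periodic and equal to a Harder-Narasimhan filtration on a birational model. On a surface, this periodicity is equivalent to finite generation.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth complex projective variety $X$ of dimension $n\geq 1$, a line bundle $L$ and a torsion free sheaf $E$ of rank $r\geq 1$, and write $P_F(m)=\chi(F\otimes L^m)$ for a coherent sheaf $F$. When $L$ is ample, exactly one filtration of $E$ has Gieseker semistable torsion free quotients with strictly decreasing polynomials $P/\rk$. It is the \emph{Harder-Narasimhan filtration} (cf.\ \cite[Section 1.3]{HL}).

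Gieseker's construction of the moduli space \cite{Gi} provides a second filtration. The vector space $V=H^0(E\otimes L^m)$ comes with a linear map
$$
\wedge^r V\too H^0(\det E\otimes L^{rm}),
$$
which is a point of a projective space acted on by $\SL(V)$. If this point is unstable, Kempf's optimal 1-parameter subgroup \cite{Ke} gives a weighted filtration of $V$, and hence a filtration of $E$ by saturated subsheaves, the \emph{$m$-Kempf filtration}. G\'omez, Sols and Zamora \cite{GSZ} proved that, for $L$ ample and $m\gg0$, the two filtrations agree.

To define the Kempf filtration one only needs $V$ to generate $E\otimes L^m$ at the generic point. This holds for every $E$ and $m\gg 0$ if and only if $L$ is big (for necessity, let $E$ be the dual of an ample line bundle). In this article we treat the whole of that range. We say that a filtration \emph{subdivides} a Harder-Narasimhan filtration if it is obtained by cutting each quotient into pieces of the same slope. The Harder-Narasimhan filtration is then recovered by merging consecutive steps of equal slope. We prove the following, for $L$ big and $m\gg0$.

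\begin{enumerate}
\item The $m$-Kempf filtration subdivides the slope Harder-Narasimhan filtration for the curve class $\alpha=\langle L^{n-1}\rangle$, the positive intersection product. After rescaling, the weight of a quotient $Q$ is $\mu_\alpha(E)-\mu_\alpha(Q)+o(1)$ (Theorem \ref{thm:big}). The same holds for real big classes. In this way the Harder-Narasimhan filtration for any movable curve class is refined by a Kempf filtration (Corollary \ref{cor:movable}).

\item If $L$ is also nef, the $m$-Kempf filtration subdivides the Harder-Narasimhan filtration defined by the terms of degree $>e(L)$ of the Hilbert polynomial (Theorem \ref{thm:nef}). Here $e(L)$ is the largest numerical dimension of $L$ on a subvariety where it is not big. For ample $L$ one has $e(L)=-1$, and we recover the theorem of \cite{GSZ}. For every other nef and big $L$ the term of degree $e(L)$ cannot be included (Proposition \ref{prop:sharp}).

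\item If the ring $R(L)=\bigoplus_{m\geq0} H^0(L^m)$ is finitely generated, the $m$-Kempf filtration is periodic in $m$. On each residue class it is equal to the Gieseker Harder-Narasimhan filtration of a sheaf on $\Proj R(L)$ (Theorem \ref{thm:fg}). This applies, for example, to the canonical bundle of a variety of general type.

\item If $X$ is a surface and $R(L)$ is not finitely generated, some vector bundle has infinitely many different $m$-Kempf filtrations (Theorem \ref{thm:surface}). So on surfaces the hypothesis in (3) is necessary and sufficient.
\end{enumerate}

Stabilization fails in every dimension $n\geq 2$ (Example \ref{ex:zariski}), but we do not know whether finite generation is necessary for periodicity when $n\geq3$.

Hoskins and Kirwan \cite{HK} compared the two filtrations on Quot schemes, independently of \cite{GSZ}. Hoskins \cite{Ho} extended the comparison to all coherent sheaves on a projective scheme, and Zamora \cite{Za} to pairs, Higgs sheaves and rank 2 tensors. The theory of Halpern-Leistner \cite{Ha} produces canonical filtrations without a parameter space; see \cite{GHZ} for principal sheaves. In \cite{GSZ,HK,Ho,Za,GHZ} the polarization is ample. Slope stability for a movable curve class was developed by Campana and Peternell \cite{CP} and by Greb, Kebekus and Peternell \cite{GKP}. Jinnouchi \cite{Ji1,Ji2} studies the classes $\langle L^{n-1}\rangle$ from the side of gauge theory. We know of no earlier description of Kempf filtrations for a line bundle which is not ample.

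The proof in \cite{GSZ} rests on the Le Potier-Simpson estimate and on Serre vanishing, and neither is available for a big line bundle. We replace them by a projection to $\PP^n$ and by the differentiability of the volume, due to Boucksom, Favre and Jonsson \cite{BFJ}. The general plan is that of \cite{GSZ}: read the Kempf filtration from a polygon, prove that its terms are bounded, and compare finitely many polynomials.

\section{Gieseker points and Kempf's theorem}

We fix a very ample line bundle $H$ on $X$ and put $\deg_HF=c_1(F)\cdot H^{n-1}$. For $\alpha\in N_1(X)_\RR$ we put $\deg_\alpha F=c_1(F)\cdot\alpha$ and $\mu_\alpha(F)=\deg_\alpha F/\rk F$. The class $\alpha$ is \emph{movable} if it is non-negative on effective divisors. The set $\Sat(E)$ of saturated subsheaves of $E$ is identified with the set of $\CC(X)$-subspaces of the generic fibre of $E$. We write $F\vee G$ for the saturation of $F+G$.

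Let $N$ be a line bundle such that $V=H^0(E\otimes N)$ generates $E\otimes N$ generically, and let $p=\dim V$. The determinant is a non-zero map $\wedge^rV\to H^0(\det E\otimes N^r)$. Its class in the projective space of such maps is the \emph{Gieseker point} of $E\otimes N$. For a subspace $U\subset V$, let $E_U\in\Sat(E)$ be the saturation of the image of $U\otimes N^{-1}\to E$, and let $\rho(U)=\rk E_U$.

A \emph{weighted filtration} of $V$ consists of subspaces $0=V_0\subsetneq\cdots\subsetneq V_s=V$, with $s\geq 2$, and rational numbers $\Gamma_1<\cdots<\Gamma_s$ with $\sum\Gamma_j\dim (V_j/V_{j-1})=0$. Up to scaling, these are the data defined by the non-trivial 1-parameter subgroups of $\SL(V)$. The Hilbert-Mumford weight of the Gieseker point and the Kempf function are (cf.\ \cite[Section 1]{GSZ})
$$
\mu(V_\bullet,\Gamma_\bullet)=\sum_{j=1}^s\Gamma_j\big(\rho(V_j)-\rho(V_{j-1})\big),
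\qquad
\nu(V_\bullet,\Gamma_\bullet)=\frac{\mu(V_\bullet,\Gamma_\bullet)}{\sqrt{\sum_j\Gamma_j^2\dim (V_j/V_{j-1})}}\;.
$$
The point is unstable if and only if $\mu$ takes a positive value.

\begin{thm}[{\cite[Theorem 2.2]{Ke}}]\label{thm:kempf}
If the Gieseker point is unstable, $\nu$ attains its maximum at a weighted filtration which is unique up to scaling the weights.
\end{thm}

\begin{dfn}
The \emph{$N$-Kempf filtration} of $E$ is formed by the sheaves $E_{V_j}$, where $V_\bullet$ is given by Theorem \ref{thm:kempf}. If the Gieseker point is semistable, it is the filtration $0\subset E$, with weight $0$. For $N=L^m$ we call it the \emph{$m$-Kempf filtration}.
\end{dfn}

The subsheaves are not saturated in the definition of \cite{GSZ}. We have to saturate, since $E\otimes L^m$ itself may never be globally generated. For ample $L$ and large $m$ there is no difference (Remark \ref{rem:ample}).

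\section{Concave polygons}

We use the Harder-Narasimhan formalism in its standard abstract form (cf.\ \cite{An,Co}). Let $\Lambda$ be $\RR$, or a space of real polynomials ordered by their values at large arguments.

\begin{dfn}
A \emph{degree function} is a map $f:\Sat(E)\to\Lambda$ with $f(0)=0$ and
$$
f(F)+f(G)\leq f(F\cap G)+f(F\vee G).
$$
The \emph{slope} of a step $F\subsetneq G$ is $(f(G)-f(F))/(\rk G-\rk F)$. A \emph{Harder-Narasimhan filtration} of $f$ is a chain $0=F_0\subsetneq\cdots\subsetneq F_s=E$ in $\Sat(E)$ whose steps have slopes $\sigma_1>\cdots>\sigma_s$, and such that every step $F_{j-1}\subsetneq F$ with $F\subset F_j$ has slope at most $\sigma_j$. Its \emph{polygon} has the vertices $(\rk F_j,f(F_j))$. A chain in $\Sat(E)$ \emph{subdivides} $F_\bullet$ if it contains every $F_j$, and each of its steps between $F_{j-1}$ and $F_j$ has slope $\sigma_j$.
\end{dfn}

For example, $\deg_\alpha$ is a degree function if $\alpha$ is movable. It has a Harder-Narasimhan filtration, the usual one for the slope $\mu_\alpha$ (cf.\ \cite[Corollary 2.27]{GKP}). Another degree function is
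$$
h_N(F)=h^0(F\otimes N).
$$
Adding a multiple of the rank to $f$ does not change its Harder-Narasimhan filtration.

\begin{lem}\label{lem:HN}
A degree function $f$ has a Harder-Narasimhan filtration if every non-empty set of its values has a maximum. Whenever such a filtration $F_\bullet$ exists, it is unique, and the following hold.
\begin{enumerate}
\item Every point $(\rk F,f(F))$ lies on or below its polygon.
\item For each $c\in\Lambda$, some $F_i$ maximizes $f-c\rk$.
\item Let $0<i<s$, $c=(\sigma_i+\sigma_{i+1})/2$ and $\delta=(\sigma_i-\sigma_{i+1})/2$. Then
$$f(F)-c\rk F\leq f(F_i)-c\rk F_i-\delta\qquad\text{for all }F\neq F_i.$$
\end{enumerate}
\end{lem}

\begin{proof}
For existence, choose $F_j\supsetneq F_{j-1}$ with the largest slope and, among those, the largest rank.

Now let $F\in\Sat(E)$ and $k_j=\rk(F\cap F_j)-\rk(F\cap F_{j-1})$, so that $0\leq k_j\leq\rk F_j-\rk F_{j-1}$. We have
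$$
f(F\cap F_j)-f(F\cap F_{j-1})\leq f\big((F\cap F_j)\vee F_{j-1}\big)-f(F_{j-1})\leq k_j\sigma_j.
$$
Hence $f(F)-c\rk F\leq\sum_jk_j(\sigma_j-c)$ for every $c$, which gives (1) and (2). In (3), the sum is largest when $k_j$ is maximal for $j\leq i$ and zero for $j>i$, and these values force $F=F_i$. Any other choice of the integers $k_j$ lowers the sum by at least $\delta$. By (2) and (3), each $F_i$ belongs to every Harder-Narasimhan filtration of $f$, which proves uniqueness.
\end{proof}

The next proposition is the convexity argument of \cite[Sections 2 and 3]{GSZ}, in a form which uses no positivity of $N$.

\begin{prop}\label{prop:kempf}
Suppose that $E\otimes N$ is generically generated by its sections. The $N$-Kempf filtration of $E$ is the Harder-Narasimhan filtration $F_\bullet$ of $h_N$. Moreover $V_j=H^0(F_j\otimes N)$ and, up to scaling,
\begin{equation}\label{eq:weights}
\Gamma_j=\frac1{\sigma_j}-\frac rp\;.
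\end{equation}
\end{prop}

\begin{proof}
Generic generation gives $\sigma_s>0$, so the polygon of $h_N$ is the graph of an increasing bijection $[0,r]\to[0,p]$. Let $\Psi$ be its inverse. It is convex, with slopes $1/\sigma_j$. For every subspace $U\subset V$ we have $\dim U\leq h_N(E_U)$, so $\rho(U)\geq\Psi(\dim U)$ by Lemma \ref{lem:HN}(1). For $V_j=H^0(F_j\otimes N)$ this forces $E_{V_j}=F_j$ and $\rho(V_j)=\Psi(\dim V_j)$.

Let $(U_\bullet,\Gamma'_\bullet)$ be any weighted filtration, of length $l$, and let $\gamma$ be the function on $[0,p]$ equal to $\Gamma'_j$ on $(\dim U_{j-1},\dim U_j)$. Then $\int\gamma=0$, and the denominator of $\nu$ is the $L^2$-norm $\|\gamma\|$. Summing by parts,
\begin{align*}
\mu(U_\bullet,\Gamma'_\bullet)&=\Gamma'_l\,r-\sum_{j<l}(\Gamma'_{j+1}-\Gamma'_j)\rho(U_j)\\
&\leq\int_0^p\gamma\,\Psi'=\int_0^p\gamma\,\Big(\Psi'-\frac rp\Big)\leq\|\gamma\|\cdot\Big\|\Psi'-\frac rp\Big\|.
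\end{align*}
If $s=1$, the last term is zero and the point is semistable. If $s>1$, both inequalities are equalities for $V_\bullet$ with the weights \eqref{eq:weights}. This weighted filtration therefore gives the maximum of $\nu$, which is positive, and Theorem \ref{thm:kempf} applies.
\end{proof}

\begin{lem}\label{lem:compare}
Let $q\geq0$ be an integer and $g:\Sat(E)\to x^q\RR[x]$ a degree function with Harder-Narasimhan filtration $E_\bullet$. Let $f_k$ be real degree functions with Harder-Narasimhan filtrations $F^k_\bullet$, and let $t_k\to\infty$. Suppose that $\mathcal B\subset\Sat(E)$ contains the terms of all these filtrations, that $g(\mathcal B)$ is finite, and that
$$
f_k(F)=g(F)(t_k)+o(t_k^q)\qquad\text{uniformly for }F\in\mathcal B.
$$
Then $F^k_\bullet$ subdivides $E_\bullet$ for $k\gg0$. If the error term is zero for $k\gg 0$, then $F^k_\bullet=E_\bullet$ for $k\gg0$.
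\end{lem}

\begin{proof}
Given finitely many positive elements of $x^q\RR[x]$, there is $\epsilon>0$ such that their values at $t_k$ exceed $\epsilon t_k^q$ for $k\gg0$. We use this twice.

Let $E_i\neq0,E$, and take $c$ as in Lemma \ref{lem:HN}(3) for $g$. For $k\gg0$, the sheaf $E_i$ is the only maximizer of $f_k-c(t_k)\rk$ on $\mathcal B$. By Lemma \ref{lem:HN}(2) it is a term of $F^k_\bullet$.

Next let $F$ be a term of $F^k_\bullet$ with $E_{i-1}\subset F\subset E_i$, and write $\rk F=(1-\lambda)\rk E_{i-1}+\lambda\rk E_i$. The expression
$$
f(F)-(1-\lambda)f(E_{i-1})-\lambda f(E_i)
$$
is $\geq0$ for $f=f_k$, by concavity of its polygon. For $f=g$ it is $\leq0$ and has finitely many possible values. So it is zero for $f=g$ once $k\gg0$, which proves the first claim. If there is no error term, two steps with the same slope for $g$ have the same slope for $f_k$. Hence no step of $E_\bullet$ is cut.
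\end{proof}

\section{Boundedness of the Kempf filtration}

We use three known results.

\begin{enumerate}
\item[(F)] \emph{Fujita's vanishing theorem} \cite[Theorem 1.4.35]{La}. For a coherent sheaf $F$ and an ample line bundle $A$, there is $a_0$ such that $F\otimes A^a\otimes M$ has no higher cohomology for all $a\geq a_0$ and all nef $M$. By Castelnuovo-Mumford regularity, we may take $a_0$ so that these sheaves are also globally generated.

\item[(G)] \emph{Grothendieck's lemma} \cite[Lemma 1.7.9]{HL}. On a polarized integral projective variety of dimension $n$, a set of saturated subsheaves of a torsion free sheaf is bounded if the coefficients of degree $n-1$ of their Hilbert polynomials are bounded below.

\item[(V)] \emph{The volume}. For a big line bundle $M$, the limit $\vol(M)=\lim n!\,h^0(M^m)/m^n$ exists. It extends to a continuous function on $N^1(X)_\RR$, homogeneous of degree $n$ and positive exactly on the big cone \cite[Section 2.2.C and Example 11.4.7]{La}. This function is of class $C^1$ on the big cone, and its derivative at $\xi$ is $\eta\mapsto n\langle\xi^{n-1}\rangle\cdot\eta$ \cite[Theorem A]{BFJ}.
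\end{enumerate}

The last formula may be taken as the definition of $\langle\xi^{n-1}\rangle\in N_1(X)_\RR$. This class is movable, it satisfies $\langle\xi^{n-1}\rangle\cdot\xi=\vol(\xi)$, and it equals $\xi^{n-1}$ if $\xi$ is nef (cf.\ \cite{BFJ}).

In this section and the next, $\xi\in N^1(X)_\RR$ is a big class, and $N_k$ is a sequence of line bundles \emph{of direction $\xi$}. This means that $c_1(N_k)/t_k\to\xi$ for some real numbers $t_k\to\infty$. The main example is $N_k=L^k$, $t_k=k$. We put
$$
\alpha=\langle\xi^{n-1}\rangle,\qquad\theta_k=\frac{t_k^{n-1}}{(n-1)!}\;.
$$
By (F), a sequence whose direction is ample is globally generated for $k\gg0$.

\begin{lem}\label{lem:first}
We have $n!\,h^0(N_k)/t_k^n\to\vol(\xi)$. There are an effective divisor $D$ and a number $c>0$ such that $N_k\otimes H^{-\lfloor ct_k\rfloor}$ is globally generated outside $D$ for $k\gg0$. In particular, the $N_k$-Kempf filtration of $E$ is defined for $k\gg0$.
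\end{lem}

\begin{proof}
Choose rational big classes $\xi^\pm$, as close to $\xi$ as we wish, with $\xi^+-\xi$ and $\xi-\xi^-$ ample. Write $\xi^\pm=[D^\pm]/q$ with $D^\pm$ effective divisors, and let $m_k=\lfloor t_k/q\rfloor$. The sequences $N_k(-m_kD^-)$ and $N_k^{-1}(m_kD^+)$ have ample directions, so
$$
h^0(m_kD^-)\leq h^0(N_k)\leq h^0(m_kD^+)\qquad(k\gg0).
$$
The first claim now follows from (V). For the second, take $D=D^-$ and $c$ such that $\xi-\xi^--cH$ is ample.
\end{proof}

\begin{lem}\label{lem:line}
Uniformly for $M$ a line bundle in a fixed numerical class $\eta$,
$$
h^0(M\otimes N_k)=h^0(N_k)+(\eta\cdot\alpha+o(1))\theta_k.
$$
\end{lem}

\begin{proof}
It suffices to treat an arbitrary sequence $M_k$ in the class $\eta$. Assume first that every $M_k$ is globally generated. Two non-zero sections whose divisors have no common component give an exact sequence $0\to M_k^{-1}\to\SO_X^{\oplus2}\to M_k$. Hence $j\mapsto h^0(M_k^j\otimes N_k)$ is a convex function on $\mathbb Z$. For $j=\lceil\epsilon t_k\rceil$, with $\epsilon>0$ small, the difference $h^0(M_k\otimes N_k)-h^0(N_k)$ therefore lies between
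$$
\frac{h^0(N_k)-h^0(M_k^{-j}\otimes N_k)}{j}
\qquad\text{and}\qquad
\frac{h^0(M_k^{j}\otimes N_k)-h^0(N_k)}{j}\;.
$$
By Lemma \ref{lem:first}, these bounds divided by $\theta_k$ converge to
$$
\frac{\vol(\xi)-\vol(\xi-\epsilon\eta)}{n\epsilon}
\qquad\text{and}\qquad
\frac{\vol(\xi+\epsilon\eta)-\vol(\xi)}{n\epsilon}\;.
$$
Both tend to $\eta\cdot\alpha$ as $\epsilon\to0$, by (V).

In general, (F) gives $a>0$ such that every $M_k\otimes H^a$ is globally generated. Apply the first case to the sequence $N_k\otimes H^{-a}$, once with $M_k\otimes H^a$ and once with $H^a$, and subtract.
\end{proof}

\begin{lem}\label{lem:sheaf}
Uniformly for $F$ in a bounded family of subsheaves of $E$,
$$
h^0(F\otimes N_k)=\rk F\cdot h^0(N_k)+(\deg_\alpha F+o(1))\theta_k.
$$
\end{lem}

\begin{proof}
Fix integers $a,b$ and consider subsheaves $F\subset(H^a)^{\oplus b}$ with $\deg_HF$ bounded below. The coordinate flag induces a filtration of $F$ with $\rk F$ non-zero quotients. These have the form $I_j\otimes H^a$, with $I_j$ an ideal sheaf. If $Z_j$ is the divisorial part of the subscheme defined by $I_j$, then
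\begin{equation}\label{eq:flag}
c_1(F)=\sum_j(aH-Z_j),\qquad h^0(F\otimes N_k)\leq\sum_jh^0\big(H^a(-Z_j)\otimes N_k\big).
\end{equation}
The $Z_j$ are effective of bounded degree, so they lie in finitely many numerical classes. Lemma \ref{lem:line} now gives the inequality $\leq$ of the statement, uniformly for these $F$.

This applies to the given family, because $E$ embeds in some $(H^a)^{\oplus b}$. The members of the family are also quotients of one sheaf $(H^{a'})^{\oplus b'}$, with kernels $F'$ of bounded degree. We have
$$
h^0(F\otimes N_k)\geq b'\,h^0(H^{a'}\otimes N_k)-h^0(F'\otimes N_k),
$$
so the upper bound for $F'$ gives the lower bound for $F$.
\end{proof}

The following takes the place of the Le Potier-Simpson estimate.

\begin{prop}\label{prop:bounded}
For each $C>0$ there is $k_0$ with the following property. The sheaves $F\in\Sat(E)$ which satisfy
\begin{equation}\label{eq:many}
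h^0(F\otimes N_k)\geq\rk F\cdot h^0(N_k)-C\theta_k
\end{equation}
for at least one $k\geq k_0$ form a bounded family.
\end{prop}

\begin{proof}
By (G) it is enough to bound $\deg_HF$ from below. Replacing $E$ by $E\otimes H^{-a}$ and $N_k$ by $N_k\otimes H^a$ only changes $C$, by Lemma \ref{lem:line}. So we may assume $E\subset\SO_X^{\oplus r}$. The saturation $\overline F$ of $F$ in $\SO_X^{\oplus r}$ also satisfies \eqref{eq:many}, and $\overline F/F$ embeds in the torsion sheaf $\SO_X^{\oplus r}/E$. Thus $\deg_HF\geq\deg_H\overline F+\deg_HE$, and we may assume $E=\SO_X^{\oplus r}$.

Take $D$ and $c$ from Lemma \ref{lem:first}, and put $l=\lfloor ct_k\rfloor$. Being saturated, $F$ is a subbundle outside a set of codimension two. A general linear projection $\CC^r\to\CC^{\rk F}$ therefore gives an injection $F\to\SO_X^{\oplus\rk F}$ which is an isomorphism at the generic points of $D$. Apply \eqref{eq:flag} to it. No $Z_j$ shares a component with $D$, and \eqref{eq:many} shows that each $Z=Z_j$ satisfies
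$$
h^0(N_k)-h^0(N_k(-Z))\leq C\theta_k.
$$
Some section of $N_k\otimes H^{-l}$ vanishes on no component of $Z$. Multiplication by it embeds $H^0(H^l)/H^0(H^l(-Z))$ in $H^0(N_k)/H^0(N_k(-Z))$, so
\begin{equation}\label{eq:conditions}
h^0(H^l)-h^0(H^l(-Z))\leq C\theta_k.
\end{equation}

Fix a finite morphism $\pi:X\to\PP^n$ with $\pi^*\SO(1)=H$, and an integer $b$ with $bc^{n-1}>C$. For a homogeneous polynomial $\phi$, the condition $\operatorname{div}(\pi^*\phi)\geq Z$ prescribes lower bounds for the order of $\phi$ along finitely many hypersurfaces. It therefore says that $\phi$ is a multiple of a certain polynomial $\phi_Z$. If $\deg\phi_Z\geq b$, the left side of \eqref{eq:conditions} is at least
$$
\binom{l+n}{n}-\binom{l-b+n}{n}=(bc^{n-1}+o(1))\theta_k.
$$
This is impossible for $k\geq k_0$, with $k_0$ independent of $F$. Hence $\deg\phi_Z<b$, so $Z\cdot H^{n-1}<bH^n$ and $\deg_HF\geq-rbH^n$.
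\end{proof}

\begin{cor}\label{cor:bounded}
The terms of the $N_k$-Kempf filtrations of $E$, for all $k\gg0$ together, form a bounded family. So do the sheaves $F\in\Sat(E)$ with $\deg_\alpha F\geq-C$, for any $C>0$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:kempf} and concavity, a term $F$ of the $N_k$-Kempf filtration satisfies $h_{N_k}(F)\geq\frac{\rk F}{r}h_{N_k}(E)$. Lemma \ref{lem:sheaf} for the single sheaf $E$ then gives \eqref{eq:many}, with a constant independent of $k$. By the same lemma, each $F$ with $\deg_\alpha F\geq-C$ satisfies \eqref{eq:many} with the constant $C+1$ for all large $k$.
\end{proof}

\section{The Kempf filtration subdivides the Harder-Narasimhan filtration}

\begin{thm}\label{thm:big}
Let $N_k$ be a sequence of line bundles of big direction $\xi$, and $\alpha=\langle\xi^{n-1}\rangle$. For $k\gg0$, the $N_k$-Kempf filtration $F_\bullet^k$ of $E$ subdivides the Harder-Narasimhan filtration for $\mu_\alpha$. Its weights \eqref{eq:weights} satisfy, uniformly in $j$,
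$$
\frac{h^0(N_k)^2}{\theta_k}\,\Gamma_j=\mu_\alpha(E)-\mu_\alpha(F^k_j/F^k_{j-1})+o(1).
$$
If the Harder-Narasimhan quotients are $\mu_\alpha$-stable, the two filtrations are equal for $k\gg0$.
\end{thm}

\begin{proof}
Let $\mathcal B$ consist of the terms of the Kempf filtrations for large $k$ and those of the Harder-Narasimhan filtration. It is bounded, by Corollary \ref{cor:bounded}. By Proposition \ref{prop:kempf} and Lemma \ref{lem:sheaf}, we may apply Lemma \ref{lem:compare} with $q=n-1$ and
$$
f_k(F)=h_{N_k}(F)-h^0(N_k)\rk F,\qquad g(F)=\deg_\alpha F\cdot\frac{x^{n-1}}{(n-1)!}\;.
$$
This proves the first claim. The last one follows, as a stable quotient cannot be cut into pieces of the same slope. Finally, Lemma \ref{lem:sheaf} gives
$$
\sigma_j=h^0(N_k)+\big(\mu_\alpha(F^k_j/F^k_{j-1})+o(1)\big)\theta_k,\qquad
\frac pr=h^0(N_k)+\big(\mu_\alpha(E)+o(1)\big)\theta_k.
$$
Substitute these in \eqref{eq:weights} and use $\theta_k/h^0(N_k)\to0$.
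\end{proof}

\begin{cor}\label{cor:movable}
Let $\beta$ be a movable curve class.
\begin{enumerate}
\item If $\beta$ is interior to the movable cone, there is a sequence of big line bundles $N_k$ such that, for every $E$ and $k\gg0$, the $N_k$-Kempf filtration subdivides the Harder-Narasimhan filtration for $\mu_\beta$.
\item In general, for every $E$ there is a big line bundle $N$ such that the $N$-Kempf filtration contains all the terms of the Harder-Narasimhan filtration for $\mu_\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Lehmann and Xiao \cite{LX} showed that $\beta$ is a positive multiple of some $\langle\xi^{n-1}\rangle$. Indeed, the pseudoeffective classes $\xi$ with $\xi\cdot\beta=1$ form a compact set, on which the volume attains its maximum at a big class. There $\langle\xi^{n-1}\rangle=\vol(\xi)\beta$, by (V). Write $\xi=\sum x_i[D_i]$ with $D_i$ divisors, and apply Theorem \ref{thm:big} to $N_k=\SO_X(\sum\lfloor kx_i\rfloor D_i)$, $k\gg 0$.

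(2) The class $\beta'=\beta+\epsilon H^{n-1}$ is interior for $\epsilon>0$. Let $E_i\neq0,E$ be a term of the filtration for $\mu_\beta$, and take $c$ as in Lemma \ref{lem:HN}(3). Since $\deg_H$ is bounded above on $\Sat(E)$, the gap $\delta$ shows that $E_i$ is the only maximizer of $\deg_{\beta'}-c\rk$ for small $\epsilon$. So $E_i$ is a term of the filtration for $\mu_{\beta'}$, and (1) applies.
\end{proof}

\section{Nef line bundles and Hilbert polynomials}

In this section $L$ is nef and big. For an integral subvariety $Z\subset X$, the numerical dimension of $L|_Z$ is
$$
\nd(Z)=\max\{\dim Y:\ Y\subset Z\text{ a subvariety with }L^{\dim Y}\cdot Y>0\}.
$$

\begin{dfn}
Let $e=e(L)$ be the maximum of $\nd(Z)$ over the subvarieties $Z$ with $L^{\dim Z}\cdot Z=0$. If there are none, let $e=-1$.
\end{dfn}

We have $-1\leq e\leq n-2$, and $e=-1$ exactly when $L$ is ample, by the Nakai-Moishezon criterion. If $L$ is the pull-back of an ample line bundle under a birational morphism onto a normal variety, $e$ is the dimension of the image of the exceptional locus.

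Estimates of the following kind go back to Fujita \cite{Fj}.

\begin{lem}\label{lem:cohomology}
\begin{enumerate}
\item If $F$ is a coherent sheaf on a subvariety $Z$, then $h^i(F\otimes L^m)=O(m^{\nd(Z)})$ for all $i\geq0$.
\item For $i>0$ we have $h^i(F\otimes L^m)=O(m^e)$, uniformly for $F$ in a bounded family of coherent sheaves on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For a single sheaf we prove both claims by induction on the dimension of the support. After filtering $F$, we may assume that it is torsion free on a subvariety $Z$ of positive dimension; note that $\nd$ does not increase on passing to a subvariety. Choose $a>0$ as in (F), for $F$ and $H$.

A section of $H^a$ not vanishing on $Z$ gives $0\to F\to F\otimes H^a\to T\to0$, with $\dim T<\dim Z$. The sheaf $F\otimes H^a\otimes L^m$ has no higher cohomology. Its Euler characteristic is a polynomial in $m$ of degree at most $\nd(Z)$, by Riemann-Roch \cite[Section 18.3]{Fu}, because $L^j$ has degree zero on every $j$-cycle of $Z$ for $j>\nd(Z)$. Induction applied to $T$ gives (1).

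If $L^{\dim Z}\cdot Z=0$, then (2) follows from (1). Otherwise $L|_Z$ is big, so $(L^k\otimes H^{-a})|_Z$ has a non-zero section for some $k$. It gives $0\to F\otimes H^a\otimes L^{-k}\to F\to T'\to0$, with $\dim T'<\dim Z$. Then $h^i(F\otimes L^m)=h^i(T'\otimes L^m)$ for $i>0$ and $m\geq k$, and induction applies.

The members $F$ of a bounded family are quotients of one sheaf $(H^{a'})^{\oplus b}$, and the kernels $F'$ form a bounded family. Since
$$
h^i(F\otimes L^m)\leq b\,h^i(H^{a'}\otimes L^m)+h^{i+1}(F'\otimes L^m),
$$
uniformity follows by descending induction on $i$.
\end{proof}

Let $P_F^{>e}$ be the sum of the terms of degree $>e$ of $P_F(m)=\chi(F\otimes L^m)$. For ample polarizations, stability with truncated Hilbert polynomials is studied in \cite[Section 1.6]{HL}.

\begin{thm}\label{thm:nef}
Let $L$ be nef and big. Then $F\mapsto P_F^{>e}$ is a degree function on $\Sat(E)$ and has a Harder-Narasimhan filtration. For $m\gg0$, the $m$-Kempf filtration subdivides it. If $e=-1$, they are equal.
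\end{thm}

\begin{proof}
Lemma \ref{lem:cohomology}(2) gives
\begin{equation}\label{eq:truncate}
h^0(F\otimes L^m)=P_F^{>e}(m)+O(m^e),
\end{equation}
uniformly in bounded families. In particular $P_T^{>e}\geq0$ for every coherent sheaf $T$. Taking $T=(F\vee G)/(F+G)$ shows that $P^{>e}$ is a degree function.

Since $e\leq n-2$, Riemann-Roch shows that the polynomials $P_F^{>e}$ are ordered first by $\rk F$ and next by $\deg_\alpha F$, where $\alpha=L^{n-1}$. By Corollary \ref{cor:bounded}, only finitely many of them have a given rank and $\deg_\alpha$ above a given bound. So every non-empty set of values has a maximum, and the filtration exists.

Now apply Lemma \ref{lem:compare} with $q=e+1$ and $f_m=h_{L^m}$, using Proposition \ref{prop:kempf}, Corollary \ref{cor:bounded} and \eqref{eq:truncate}. If $e=-1$, the error in \eqref{eq:truncate} is an integer of size $O(1/m)$, so it is zero for $m\gg0$.
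\end{proof}

The truncation is optimal for each individual $L$: at order $m^e$, the Kempf filtration may put the Hilbert polynomials in the wrong order.

\begin{prop}\label{prop:sharp}
Let $L$ be nef and big, but not ample. There are non-zero ideal sheaves $I$ and $J$ such that $P_I-P_J$ has degree $e$ and positive leading coefficient, while the $m$-Kempf filtration of $I\oplus J$ is $0\subset J\subset I\oplus J$ for all $m\gg0$.
\end{prop}

\begin{proof}
Choose subvarieties $Y\subsetneq Z$ with $\dim Y=\nd(Z)=e$ and $L^e\cdot Y>0$. By Lemma \ref{lem:cohomology}(1), $h^0(L^m|_Z)\leq Cm^e$ for some $C$ and all $m\geq1$.

Take $D$ and $c$ from Lemma \ref{lem:first}. Let $I$ be the ideal of the intersection $Y'$ of $n-e$ general members of $|H^a|$. Then $Y'$ is reduced of dimension $e$, with no component in $D$. Multiplying by a section of $L^m\otimes H^{-\lfloor cm\rfloor}$ which vanishes on no component of $Y'$, we get for $m\gg0$
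$$
h^0(L^m)-h^0(I\otimes L^m)\geq h^0\big(H^{\lfloor cm\rfloor}|_{Y'}\big)=\Big(\frac{a^{n-e}c^e\,H^n}{e!}+o(1)\Big)m^e.
$$
Fix $a$ so large that this exceeds $Cm^e$ for $m\gg0$.

Let $J=I_Z+I_Y^b$. The sheaf $\SO_X/J$ has support $Y$, and its length at the generic point is at least $b$, since $\dim Z>\dim Y$. So for $b$ large, $P_I-P_J=P_{\SO_X/J}-P_{\SO_X/I}$ has degree $e$ and positive leading coefficient. On the other hand $J\supset I_Z$, so
$$
h^0(J\otimes L^m)\geq h^0(L^m)-Cm^e>h^0(I\otimes L^m)\qquad(m\gg0).
$$
We conclude by Proposition \ref{prop:kempf}.
\end{proof}

\begin{rem}\label{rem:ample}
For ample $L$ and $m\gg0$, the terms $E_j$ of the Harder-Narasimhan filtration are generated by $V_j=H^0(E_j\otimes L^m)$. Saturation is then unnecessary, and the case $e=-1$ of Theorem \ref{thm:nef} is the theorem of \cite{GSZ}.

If $L$ is big but not nef, let $J$ be the ideal of two points on a curve of negative degree, and $I$ the ideal of a point outside $D$. Again $P_I>P_J$, while $h^0(J\otimes L^m)>h^0(I\otimes L^m)$ for $m\gg0$. So the statement of \cite{GSZ}, with the full polynomial $\chi(F\otimes L^m)$, holds for a big line bundle only if it is ample.
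\end{rem}

\section{Periodicity of the $m$-Kempf filtration}

An exact equality of filtrations survives if we count sections instead of using Euler characteristics. Let $L$ be big, and let $R^{(d)}=\bigoplus_{k\geq0}H^0(L^{dk})$ for $d\geq1$. For each $i$, the sheaf $E\otimes L^i$ embeds in $(L^{db})^{\oplus r}$ for some $b$, because $L$ is big. Hence
\begin{equation}\label{eq:module}
M^{(i)}:=\bigoplus_{k\geq0}H^0(E\otimes L^{i+dk})\subset R^{(d)}(b)^{\oplus r}.
\end{equation}
If $R^{(d)}$ is finitely generated, $M^{(i)}$ is therefore a finitely generated torsion free $R^{(d)}$-module. The case $E=\SO_X$ shows that $R(L)$ is then finitely generated too.

Assume now that $R(L)$ is finitely generated. This holds if $L$ is semiample, or if $L=\omega_X$ \cite{BCHM}. Choose $d$ such that $R^{(d)}$ is generated in degree one. Then $Y=\Proj R^{(d)}$ is a projective variety birational to $X$, polarized by $\SO_Y(1)$, and $M^{(i)}$ defines a torsion free sheaf $E^{(i)}$ on $Y$.

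The generic fibre of $E^{(i)}$ consists of the fractions $v/u$, with $v\in M^{(i)}$ and $0\neq u\in R^{(d)}$ homogeneous of the same degree. By generic generation it is the generic fibre of $E\otimes L^i$. We obtain a bijection $\Sat(E)\to\Sat(E^{(i)})$, $F\mapsto F^{(i)}$, which preserves inclusions and ranks.

\begin{thm}\label{thm:fg}
Let $L$ be big with finitely generated section ring, and let $0\leq i<d$. For $m\gg0$ with $m\equiv i\pmod d$, this bijection takes the $m$-Kempf filtration of $E$ to the Gieseker Harder-Narasimhan filtration of $E^{(i)}$ on $(Y,\SO_Y(1))$. In particular the $m$-Kempf filtration is eventually periodic, with a period $d$ independent of $E$.
\end{thm}

\begin{proof}
By Serre's theorem there is $k_0$ with $H^0(X,E\otimes L^{i+dk})=H^0(Y,E^{(i)}(k))$ for $k\geq k_0$. A section lies in a saturated subsheaf if it does so generically. Hence
\begin{equation}\label{eq:transfer}
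h^0(X,F\otimes L^{i+dk})=h^0(Y,F^{(i)}(k))\qquad\text{for all }F\in\Sat(E),\ k\geq k_0.
\end{equation}
Let $g(F)$ be the Hilbert polynomial of $F^{(i)}$. It is a degree function, whose Harder-Narasimhan filtration corresponds to that of $E^{(i)}$. By \eqref{eq:transfer} and Lemma \ref{lem:sheaf}, the coefficient of degree $n-1$ of $g(F)-\frac{\rk F}{r}g(E)$ is
$$
\frac{d^{n-1}}{(n-1)!}\big(\deg_\alpha F-\rk F\cdot\mu_\alpha(E)\big),\qquad\alpha=\langle L^{n-1}\rangle.
$$
Let $\mathcal B$ consist of the terms of the Kempf filtrations for large $m$ and those of the Harder-Narasimhan filtration of $g$. The displayed coefficient is bounded on $\mathcal B$, by Corollary \ref{cor:bounded}. By (G), the sheaves $F^{(i)}$ with $F\in\mathcal B$ form a bounded family on $Y$. So $g(\mathcal B)$ is finite, and for $k\gg0$ the right side of \eqref{eq:transfer} equals $g(F)(k)$ for all $F\in\mathcal B$. Lemma \ref{lem:compare} applies, with $q=0$ and no error term.
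\end{proof}

\section{On surfaces, periodicity implies finite generation}

In this section $X$ is a surface.

\begin{thm}\label{thm:surface}
For a big line bundle $L$ on $X$, the following are equivalent.
\begin{enumerate}
\item The ring $R(L)$ is finitely generated.
\item The $m$-Kempf filtration of every torsion free sheaf is eventually periodic.
\item Every vector bundle has only finitely many different $m$-Kempf filtrations.
\end{enumerate}
\end{thm}

We treat nef line bundles first. For a coherent sheaf $G$, let $G_m\subset G$ be the image of the evaluation map $H^0(G\otimes L^m)\otimes L^{-m}\to G$. Recall that a non-empty set of curves with negative definite intersection matrix supports an effective divisor which is negative on each of them.

\begin{lem}\label{lem:moving}
Let $L$ be nef and big, but not semiample. There are a pure one-dimensional sheaf $G$ and an infinite set $S$ of positive integers such that the subsheaves $G_m$, $m\in S$, are pairwise distinct, and the quotients $G/G_m$, $m\in S$, form a bounded family of pure one-dimensional (or zero) sheaves.
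\end{lem}

\begin{proof}
We begin with a classical argument (cf.\ \cite{Zar}). By the Hodge index theorem, the curves $C$ with $L\cdot C=0$ are finite in number and have negative definite intersection matrix. There is at least one, as $L$ is not ample. Let $Z_0$ be an effective divisor supported on them and negative on each. By the Nakai-Moishezon criterion, $L^k(-Z_0)$ is ample for some $k$. By (F), there is $a$ such that $L^m(-aZ_0)$ is globally generated and has $H^1=0$ for all $m\geq ak$. If $L^m|_{aZ_0}$ were trivial for such an $m$, a trivializing section would lift to $X$, and $L^m$ would be globally generated. So $L|_{aZ_0}$ is not torsion.

Let $Z\leq aZ_0$ be a minimal effective divisor on which $L$ is not torsion. Replacing $L$ by a power, we may assume that it is trivial on every smaller effective divisor. The sheaves $M_m=L^{-m}|_Z$ are pairwise non-isomorphic.

\emph{Case 1: $Z$ is integral.} Let $g=h^1(\SO_Z)$ and $Q=\SO_Z(x_1+\cdots+x_g)$ for general smooth points $x_i$, so that $h^0(Q)=1$ and $h^1(Q)=0$. The section of $Q$ induces a surjection $\Ext^1_Z(Q,\SO_Z)=H^1(Q^{-1})\to H^1(\SO_Z)$. Lifting a basis of $H^1(\SO_Z)$, we obtain an extension of vector bundles on $Z$
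$$
0\too\SO_Z\too G\too Q^{\oplus g}\too0
$$
whose connecting map $H^0(Q^{\oplus g})\to H^1(\SO_Z)$ is bijective. Thus $H^1(G)=0$, and $H^0(G)$ is spanned by a nowhere vanishing section. By cohomology and base change, the same holds for $G\otimes M$ with $M$ in a Zariski neighbourhood of the origin of $\Pic^0(Z)$.

For each $m_0$, the Zariski closure of $\{L^m|_Z:m\geq m_0\}$ is a closed subsemigroup of an algebraic group, hence a subgroup. So that neighbourhood contains $L^m|_Z$ for all $m$ in an infinite set $S$. For $m\in S$, the sheaf $G_m\cong M_m$ is a line subbundle of $G$ of degree zero, and the claims follow.

\emph{Case 2: $Z=C+Z'$, with $C$ integral and $Z'>0$.} Let $I=\SO_{Z'}(-C)$. The finite-dimensional space $U=\Ext^1_X(\SO_C,I)$ is a module over the commutative Artinian ring $B=\operatorname{End}(I)=H^0(\SO_{Z'})$. Since $L$ is trivial on $C$ and on $Z'$, the sheaf $M_m$ is an extension of $\SO_C$ by $I$, with a class $\epsilon_m\in U$. Let
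$$
0\too I\too G\too\SO_C\otimes U\too0
$$
be the universal extension. It is a pure $\SO_Z$-module, so $H^0(G\otimes L^m)=\Hom(M_m,G)$.

A map $M_m\to G$ sends $I=\SO_X(-C)\cdot M_m$ into $I$. It is thus a morphism of extensions, and induces $b\in B$ on the subsheaves and $u\in U$ on the quotients. A pair $(b,u)$ arises in this way if and only if $u=b\epsilon_m$. Taking $b=1$ shows $I\subset G_m$. Hence $G_m$ is the preimage of $\SO_C\otimes B\epsilon_m$, and $G/G_m$ is a sum of at most $\dim U$ copies of $\SO_C$.

If $G_m=G_{m'}$, then $B\epsilon_m=B\epsilon_{m'}$. As $B$ is a product of local rings, $\epsilon_m$ and $\epsilon_{m'}$ differ by a unit. Then $M_m\cong M_{m'}$, so $m=m'$.
\end{proof}

\begin{prop}\label{prop:bundle}
With $L$ and $S$ as in Lemma \ref{lem:moving}, there are a vector bundle $E$ and pairwise distinct subsheaves $F^{[m]}\subset E$, $m\in S$, such that $F^{[m]}$ is a term of the $m$-Kempf filtration.
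\end{prop}

\begin{proof}
A pure one-dimensional sheaf $T$ has $\mathcal Ext^i(T,\SO_X)=0$ for $i\neq1$, and $T\mapsto T^D=\mathcal Ext^1(T,\SO_X)$ is an exact duality on such sheaves (cf.\ \cite[Section 1.1]{HL}). For a line bundle $A$ we have $\Ext^1(T,A)=H^0(T^D\otimes A)$. By boundedness and (F), we can choose $A$ so that $G^D\otimes A$, $(G/G_m)^D\otimes A$ and $A\otimes L^m$ are globally generated and $H^1(A\otimes L^m)=0$, for all $m\in S$. Put $W=\Ext^1(G,A)$, and let
$$
0\too A\otimes W^*\too E\too G\too0
$$
be the universal extension. Since $W\otimes\SO_X\to G^D\otimes A$ is surjective, $\mathcal Ext^i(E,A)=0$ for $i>0$. So $E$ is locally free. The subspaces
$$
W_m=\ker\big(W\to\Ext^1(G_m,A)\big)=H^0\big((G/G_m)^D\otimes A\big)
$$
are pairwise distinct, because $W_m$ generates $(G/G_m)^D\otimes A\subset G^D\otimes A$, which determines $G_m$. Let $F^{[m]}$ be the saturation of $A\otimes W_m^\perp$ in $E$. These subsheaves are pairwise distinct too.

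Fix $m\in S$, and put $h=h_{L^m}$ and $a_m=h^0(A\otimes L^m)$. The sections of $E\otimes L^m$ generate $E^{[m]}\otimes L^m$, where $E^{[m]}$ is the preimage of $G_m$. Restriction to $A\otimes W^*$ identifies $\Hom(E^{[m]},A)$ with $W_m$.

Let $F\in\Sat(E)$ and $q=\rk(E/F)$. Some $q$-dimensional subspace of $W^*$ gives an injection $A^{\oplus q}\to E/F$. Looking at the image of $H^0(E\otimes L^m)$ in $H^0((E/F)\otimes L^m)$, we find
\begin{equation}\label{eq:corank}
h(E)-h(F)\geq q\,a_m.
\end{equation}
If equality holds, then $E^{[m]}\to E/F$ factors through $A^{\oplus q}$. It is then given by $q$ elements of $W_m$, so $F\supset F^{[m]}$. Equality does hold for $F^{[m]}$, because $F^{[m]}\cap E^{[m]}$ is the kernel of the natural map $E^{[m]}\to A\otimes W_m^*$.

So $F^{[m]}$ is the smallest maximizer of the integer valued function $h-a_m\rk$. For small $\epsilon>0$ it is the only maximizer of $h-(a_m+\epsilon)\rk$. By Lemma \ref{lem:HN}(2) and Proposition \ref{prop:kempf}, it is a term of the $m$-Kempf filtration.
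\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Theorem \ref{thm:fg} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that $R(L)$ is not finitely generated. We may replace $L$ by a power, by the observation after \eqref{eq:module}. Its Zariski decomposition \cite[Section 2.3.E]{La} then reads $L=L_0(\Delta)$. Here $L_0$ is a nef and big line bundle with $R(L_0)=R(L)$, and $\Delta$ is an effective divisor. The components of $\Delta$ have negative definite intersection matrix, and $L_0$ has degree zero on them. The bundle $L_0$ is not semiample, since $R(L_0)$ is not finitely generated. Let $E$ and $S$ be given by Proposition \ref{prop:bundle} for $L_0$. If $\Delta=0$ we are done, so assume $\Delta\neq0$.

\emph{Step 1.} Let $D_m$ be the largest divisor, with $0\leq D_m\leq m\Delta$, on which all the sections of $L_0^{-m}|_{m\Delta}$ vanish. We show that the $D_m$ are bounded. Below, $C$ and $C'$ run over the components of $\Delta$.

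We use Laufer's vanishing argument \cite{Lau}: if a line bundle $M'$ has $M'\cdot C\geq K_X\cdot C$ for all $C$, then $H^1(M'|_\Theta)=0$ for every effective $\Theta$ supported on $\Delta$. Indeed, if $\Theta\neq0$, some component $C$ of $\Theta$ has $\Theta\cdot C<0$. The kernel of $M'|_\Theta\to M'|_{\Theta-C}$ is then a line bundle on $C$ of degree $>2p_a(C)-2$, and induction applies.

Choose an effective divisor $Z_1$ supported on $\Delta$ and so negative on each component that $M=L_0^{-m}(-Z_1)$ satisfies $M\cdot C\geq p_a(C)$ and $M(-C')\cdot C\geq K_X\cdot C$ for all $C,C'$. These conditions do not involve $m$. For $m\gg0$, the divisor $\Theta=m\Delta-Z_1$ is effective and contains every $C$. As $H^1(M(-C)|_{\Theta-C})=0$, a non-zero section of $M|_C$ lifts to $M|_\Theta\subset L_0^{-m}|_{m\Delta}$. Hence $D_m\leq Z_1$ for $m\gg0$.

\emph{Step 2.} Let $\alpha=\langle L\rangle$. It is movable and non-zero, so $L_0\cdot\alpha>0$. Choose $k$ so large that, for every divisor $0\leq D\leq Z_1$, all non-zero subsheaves of
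$$
E'=E\otimes L_0^{-k}(-D)
$$
have $\mu_{L_0}<0$ and $\mu_\alpha<K_X\cdot\alpha$. By Step 1, we can fix $D$ so that the set $S'=\{m\in S+k:D_m=D\}$ is infinite. Serre duality gives $\Ext^1(E',\omega_X)=H^1(E')^*$, and we form the universal extension of vector bundles
$$
0\too K\too\widetilde E\too E'\too0,\qquad K=\omega_X\otimes H^1(E').
$$

Let $m\in S'$. A section $v:L^{-m}\to E'$ lifts to $\widetilde E$ if and only if it induces the zero map $\Ext^1(E',\omega_X)\to\Ext^1(L^{-m},\omega_X)$. By duality, this says that it induces the zero map $H^1(L^{-m})\to H^1(E')$. Viewing $v$ as a map $L_0^{-m}\to E'(m\Delta)$, we get a commutative square
$$
\begin{array}{ccc}
H^0(L_0^{-m}|_{m\Delta})&\too&H^1(L^{-m})\\
\downarrow&&\downarrow\\
H^0(E'(m\Delta)|_{m\Delta})&\too&H^1(E').
\end{array}
$$
The top arrow is surjective, since $H^1(L_0^{-m})=0$ by Kawamata-Viehweg vanishing. The bottom arrow is injective, since the condition on $\mu_{L_0}$ gives $H^0(E'(m\Delta))=0$. So $v$ lifts if and only if it kills every section of $L_0^{-m}|_{m\Delta}$. Comparing orders of vanishing at the generic points of $\Delta$, this means that $v$ vanishes on $m\Delta-D$. The sections which lift therefore form the subspace
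$$
H^0\big(E'\otimes L_0^m(D)\big)=H^0(E\otimes L_0^{m-k}).
$$

\emph{Step 3.} For $F\in\Sat(E)$, let $\widetilde F\subset\widetilde E$ be the preimage of $F\otimes L_0^{-k}(-D)$. Every saturated subsheaf containing $K$ has this form, and Step 2 gives
\begin{equation}\label{eq:simulate}
h^0(\widetilde F\otimes L^m)=h^0(K\otimes L^m)+h^0(F\otimes L_0^{m-k})\qquad(m\in S').
\end{equation}
By the choice of $k$, the sheaf $K$ is a term of the Harder-Narasimhan filtration of $\widetilde E$ for $\mu_\alpha$. By Theorem \ref{thm:big} it is a term of the $L^m$-Kempf filtration for $m\gg0$. By \eqref{eq:simulate} and Proposition \ref{prop:kempf}, for large $m\in S'$ the terms above $K$ are the preimages of the terms of the $L_0^{m-k}$-Kempf filtration of $E$. They include the preimages of the pairwise distinct sheaves $F^{[m-k]}$. So $\widetilde E$ has infinitely many Kempf filtrations, and (3) fails.
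\end{proof}

\begin{ex}\label{ex:zariski}
Let $X$ be Zariski's surface \cite{Zar}, the blow-up of $\PP^2$ at twelve very general points of a smooth cubic. Let $C$ be the strict transform of the cubic and $L$ the class of the quartics through the twelve points. Then $L$ is nef and big, and $L|_C$ has degree zero and infinite order (cf.\ \cite[Section 2.3.A]{La}).

With $Z=C$, the sheaf $G$ of Case 1 is a stable bundle of rank two and degree one on the elliptic curve $C$. For every $m$, the space $H^0(G\otimes L^m)$ is spanned by a nowhere vanishing section, so we may take for $S$ all positive integers. For the bundle $E$ of Proposition \ref{prop:bundle}, of rank $r$, we get
$$
h^0(E\otimes L^m)=r\,a_m+1,\qquad h^0(F^{[m]}\otimes L^m)=\rk F^{[m]}\cdot a_m+1.
$$
As $W_m\neq0$, we have $0\neq F^{[m]}\neq E$. So \emph{the Gieseker point of $E\otimes L^m$ is unstable for every $m\geq1$}.

For $m\neq m'$ the sheaf $G/(G_m+G_{m'})$ has finite length, so $W_m\cap W_{m'}=0$ and $F^{[m]}\vee F^{[m']}=E$. A fixed saturated subsheaf $0\neq F\neq E$ thus contains at most one $F^{[m]}$. For every other $m$ the inequality \eqref{eq:corank} is strict, and
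$$
\frac{h^0(F\otimes L^m)}{\rk F}\leq a_m<\frac{h^0(E\otimes L^m)}{r}\;.
$$
So \emph{$E$ is stable in the sense of Gieseker for the functions $m\mapsto h^0(F\otimes L^m)$}. Hence ``subdivides'' cannot be replaced by ``equals'' for a general nef and big line bundle, even if one compares these functions exactly.

The same happens in every dimension $n\geq2$. Pull $E$ back to $X\times\PP^{n-2}$ and use $L\boxtimes\SO(1)$. By uniqueness, the Kempf filtration is invariant under the automorphisms of $\PP^{n-2}$, so its terms are pulled back from $X$. By the K\"unneth formula it is the pull-back of the $m$-Kempf filtration of $E$, and so it takes infinitely many values.
\end{ex}

\end{document}
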